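# Simplifying the optimized half-gcd algorithm

Claude

*Autonomous unpublished manuscript*

We give a short proof of van der Hoeven's complexity bounds for polynomial half-gcds. A single recursive algorithm handles all remainder sequences and all lengths. On every input, it attains the leading constants that he obtained for normal remainder sequences.

## 1. Introduction

Euclid's algorithm computes the gcd of two polynomials of degree at most $d$ over a field $\mathbb K$ in quadratic time. Building on work of Lehmer [10], Knuth [9] and Schönhage [13] for integers, Moenck [11] and Brent, Gustavson and Yun [3] lowered the cost to $O(\mathsf M(d)\log d)$, where $\mathsf M$ is the cost of polynomial multiplication. The central task in these half-gcd algorithms is to compute the $2\times2$ matrix $H_k$ that performs Euclid's steps for as long as the degrees of the quotients add up to at most $k$.

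This task takes time $\lesssim c\,\mathsf M(k)\log_2k$ for a constant $c$. The textbook analysis [5, chapter 11] gives $c=22$, and $c=10$ in the normal case, where all quotients have degree one. Van der Hoeven [8] reduced these constants to the values in Table 1. His main results, Theorems 15 and 17, give the second row. He also asked whether the bounds of the first row hold for all inputs.

| | Any field | FFT model | Binary FFT model |
|---|---|---|---|
| [8], normal case | 7/2 | 2 | 4/3 |
| [8], all inputs | 17/4 | 11/4 | 19/12 |
| This paper, all inputs | 7/2 | 2 | 4/3 |

**Table 1.** Leading constants for the computation of $H_k$.

We prove the third row (Theorem 7), which implies the second and answers the question as far as leading constants are concerned. The normal case bounds, with their error term, come out of the same proof (Corollary 8). In section 5 we also prove a supplementary estimate for Karatsuba-like multiplication, which is stated without proof in [8, Theorem 15].

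The difficulty in the general case is the quotient that straddles the boundary between the two recursive calls. In [8] it is treated by a division step between these calls. That step has to be optimized separately in each model, and it leads to a delicate recurrence for the cost. We leave the quotient to the second call instead. Every call then follows one rule: *if the first quotient is long, divide; otherwise, bisect.* A short quotient barely enlarges the operands. A long quotient needs no optimization, because it is computed only once and its degree pays for the work. The analysis reduces to counting calls.

This rule and its analysis are our contribution. The arrangement of the update as a $2\times2$ middle product, and the resulting count of sixteen transforms per bisection, are taken from [8]. They rest on the middle product [6, 7] and on FFT caching and doubling [1]. The truncation lemma is classical [5, chapter 11], and so is the wrap-around trick [4]. We prove all of these facts in the form in which we need them.

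Bernstein and Yang [2] remove the intermediate division in another way, by cutting divisions into steps that treat one coefficient each. Neiger, Safey El Din and Tran [12] recently reduced extended gcds and rational reconstruction to approximant and interpolant bases. Their worst case constants are $7/2$ over any field, $3$ with points in geometric progression, and $1$ with radix two FFTs; the last one is smaller than ours. Their approach uses shifted weak Popov forms and reductions between problems, and its outputs are normalized cofactors or module bases. Here, as in [8], we compute the matrix $H_k$ itself, along with Euclid's quotients.

## 2. Preliminaries

Costs are numbers of operations in $\mathbb K$. As in [8], we assume that $\mathsf M(n)/n$ and $\mathsf M(n)/(n\log n)$ are non-decreasing, for $n\geqslant1$ and $n\geqslant2$ respectively. Products and Euclidean divisions of polynomials of degree $O(n)$ cost $O(\mathsf M(n))$ [5, section 9.1].

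We write $[A]_j$ for the coefficient of $x^j$ in a polynomial or polynomial matrix $A$. If $\deg A=m\leqslant n$ and $\deg X\leqslant n$, then the *middle product of order $n$* of $A$ and $X$ consists of the coefficients $[AX]_m,\ldots,[AX]_n$. A *product of order $n$* is a product of two factors whose degrees add up to at most $n$.

### 2.1. The binary FFT model

In this model, $\mathbb K$ contains primitive roots of unity $\omega_\ell$ for all powers of two $\ell$ that we need, with $\omega_\ell^2=\omega_{\ell/2}$. The transform
$$\mathrm{DFT}_\ell(A):=\bigl(A(1),A(\omega_\ell),\ldots,A(\omega_\ell^{\ell-1})\bigr)$$
determines $A$ modulo $x^\ell-1$. For a polynomial of degree $O(\ell)$, the transform and its inverse each cost $\mathsf F(\ell)+O(\ell)$. The normalization of [8] is $\mathsf M(\ell)=6\,\mathsf F(\ell)\asymp\ell\log\ell$, up to linear terms.

If $A$ and $\mathrm{DFT}_{\ell/2}(A)$ are known, then the missing half of $\mathrm{DFT}_\ell(A)$ is $\mathrm{DFT}_{\ell/2}(A(\omega_\ell x))$. It costs at most $\frac12\mathsf F(\ell)+O(\ell)$. This is *FFT doubling*.

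The next lemma is the wrap-around trick. It allows operands that are slightly too long for the transform.

**Lemma 1.** *Let $1\leqslant e\leqslant\ell$, and let $A,X\in\mathbb K[x]^{2\times2}$ have degrees at most $a$ and $b$, where $a+b\leqslant4\ell$. Given $A$, $X$ and their transforms of length $\ell$, we can compute $\mathrm{DFT}_\ell(AX)$ and all $[AX]_j$ with*
$$a+b-e-\ell<j<\ell+e$$
*in time $4\,\mathsf F(\ell)+O(\mathsf M(e)+\ell)$.*

**Proof.** Pointwise multiplication gives $\mathrm{DFT}_\ell(AX)$. Four inverse transforms then give, for each $j$, the sum of the $[AX]_i$ with $i\equiv j \pmod\ell$. The coefficients with $i<e$ or $i>a+b-e$ involve only the lowest or highest $e$ coefficients of $A$ and $X$, so we can compute them in time $O(\mathsf M(e))$. For $j$ in the stated range, every term of the sum other than $[AX]_j$ is of this kind and can be subtracted. □

### 2.2. Other models

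For other multiplication methods, we assume that a product or middle product of order $n$ of $2\times2$ matrices costs at most
$$\tfrac{\mu}{2}\,\mathsf M(n)+O(n).\tag{1}$$
This is the hypothesis of [8, Theorem 15], except that we allow one more coefficient, which costs $O(n)$. The first column of Table 1 corresponds to $\mu=7$, from Strassen's formulas [14], and the second to $\mu=4$.

## 3. Euclidean remainder sequences

Let $P,Q\in\mathbb K[x]$ with $d:=\deg P>\deg Q$. The *gap* of this pair is $e:=\deg P-\deg Q$, with $e=\infty$ if $Q=0$. Set $R_0:=P$ and $R_1:=Q$. As long as $R_i\neq0$, define
$$B_i:=\begin{pmatrix}0&1\\1&-(R_{i-1}\operatorname{quo}R_i)\end{pmatrix},\qquad\begin{pmatrix}R_i\\R_{i+1}\end{pmatrix}:=B_i\begin{pmatrix}R_{i-1}\\R_i\end{pmatrix}.$$
The degree of the *Bezout matrix* $B_i$ is the gap of $(R_{i-1},R_i)$.

For an integer $k$, called the *budget*, let
$$H_k(P,Q):=B_i\cdots B_1,\qquad i\text{ maximal with }\deg B_1+\cdots+\deg B_i\leqslant k.$$
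This is the identity if $e>k$. In [8], the same matrix is denoted by $B^*_{1;k+1}(P,Q)$. For $k=d$, it maps $(P,Q)$ to $(\gcd(P,Q),0)$.

**Lemma 2.** *Let $U=B_i\cdots B_1$ and $m=\deg B_1+\cdots+\deg B_i\leqslant k$. Then $\deg R_i=d-m$, $\deg U=m$, and*
$$H_k(P,Q)=H_{k-m}(R_i,R_{i+1})\,U.$$

**Proof.** The first and last assertions follow from the definitions, as does $\deg U\leqslant m$. Since $\det U=\pm1$, the matrix $U^{-1}$ has the same degree as $U$. It maps $(R_i,R_{i+1})$ to $(P,Q)$, so $d\leqslant\deg U+d-m$. □

**Lemma 3.** *If $k\geqslant0$ and both $P'-P$ and $Q'-Q$ have degree $<d-2k$, then $H_k(P',Q')=H_k(P,Q)$, factor by factor.*

**Proof.** We use induction on $k$. If $e>k$, then both gaps exceed $k$ and both matrices are the identity. Otherwise $\deg Q'=\deg Q=d-e$. Put $D:=P\operatorname{quo}Q$, $R:=P-DQ$ and $R':=P'-DQ'$. Then
$$\deg(R'-R)<d-2k+e=\deg Q-2(k-e).$$
In particular $\deg R'<\deg Q'$, so $D=P'\operatorname{quo}Q'$. The induction hypothesis now applies to $(Q,R)$ and $(Q',R')$ with budget $k-e$. □

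Multiplying $P$ and $Q$ by a common power of $x$ does not change the quotients. To compute $H_k(P,Q)$, we may therefore keep only the coefficients of degrees $d-2k,\ldots,d$, and shift them so that $\deg P=2k$.

## 4. The general case

### 4.1. Statement of the algorithm

Fix a threshold $0<\varepsilon\leqslant1$. Besides its budget $k$, each call has a *length* $\ell$, which is a power of two.

---

**Algorithm 1.** $\mathrm{HGCD}(P,Q,k,\ell)$

**Input:** a pair $(P,Q)$ with gap $e\geqslant1$, an integer $k$, and $\ell\in2^{\mathbb N}$ with $k<\ell+e$

**Output:** $H_k(P,Q)$

1. If $e>k$, then return $\mathrm{Id}_2$.
2. Truncate and shift $P$ and $Q$ so that $\deg P=2k$.
3. If $e\geqslant\varepsilon\ell$, then compute $U:=B_1$ by a Euclidean division and let $\ell':=\ell$.
   Otherwise, let $\ell':=\ell/2$ and $U:=\mathrm{HGCD}(P,Q,k-\ell',\ell')$.
4. Let $m:=\deg U$ and $\binom{\tilde P}{\tilde Q}:=\Bigl(U\binom PQ\Bigr)\operatorname{quo}x^m$.
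5. Let $V:=\mathrm{HGCD}(\tilde P,\tilde Q,k-m,\ell')$.
6. Return $VU$.

---

A call is *trivial* if it stops at step 1. Otherwise it is a *division* or a *bisection*, according to the branch taken in step 3. In a bisection we have $1\leqslant e<\varepsilon\ell$, so $\ell\geqslant2$ and $k<2\ell$.

**Proposition 4.** *Algorithm 1 is correct. Its divisions compute the factors $B_1,B_2,\ldots$ of the output, in order and once each.*

**Proof.** We first check that the recursive calls satisfy the input condition. Step 2 preserves $e$, since $e\leqslant k$.

- In step 3, we have $k-\ell/2<\ell/2+e$.
- In step 5 of a division, we have $k-m=k-e<\ell$.
- In step 5 of a bisection, let $e'$ be the gap of $U\binom PQ$. The maximality in the definition of $U=H_{k-\ell/2}(P,Q)$ gives $m+e'>k-\ell/2$. Thus $k-m<\ell/2+e'$, and the truncation in step 4 cannot decrease the gap.

Each recursive call decreases $k+\ell$, so we may argue by induction. In both branches, $U=B_i\cdots B_1$ for some $i\geqslant0$, and $m\leqslant k$. By Lemma 2, we have $\deg R_i=2k-m$. Step 4 discards the terms of degree less than $m=\deg R_i-2(k-m)$. Hence $V=H_{k-m}(R_i,R_{i+1})$, factor by factor, by Lemma 3. Finally, $VU=H_k(P,Q)$ by Lemma 2. □

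By the *own cost* of a call, we mean its cost without its non-trivial recursive calls. We only need to bound it sharply for bisections.

### 4.2. Using the middle product

Step 4 asks for the coefficients of degrees $m,\ldots,2k-m$ of $U\binom PQ$. Write $P^{(i)}:=[P]_i+[P]_{i+1}x+\cdots+[P]_{i+k}x^k$, and likewise for $Q$. Let
$$X:=\begin{pmatrix}P^{(0)}&P^{(k-m)}\\Q^{(0)}&Q^{(k-m)}\end{pmatrix}.$$
For $m\leqslant j\leqslant k$, the two columns of $[UX]_j$ are the coefficients of degrees $j$ and $j+k-m$ of $U\binom PQ$. So step 4 is one middle product of order $k$. Step 6 is one product of order $k$. By (1), this proves:

**Proposition 5.** *In the models of section 2.2, the own cost of a bisection is at most $\mu\,\mathsf M(k)+O(k)$.*

### 4.3. Implementation in the binary FFT model

In this model, every call also returns the transform of length $\ell$ of its result. A trivial call does so in time $O(\ell)$. A division computes it from scratch, in time $O(\mathsf M(\ell)+k)$.

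**Proposition 6.** *In the binary FFT model, the own cost of a bisection is at most $\frac83\,\mathsf M(\ell)+O(\mathsf M(e)+\ell)$.*

**Proof.** The recursive calls provide the transforms of length $\ell/2$ of $U$ and $V$. Doubling these eight entries costs $4\,\mathsf F(\ell)+O(\ell)$. Computing $\mathrm{DFT}_\ell(X)$ costs the same.

We then apply Lemma 1 twice, using $k<\ell+e$. For $UX$, we take $(a,b)=(m,k)$, and the range in the lemma contains $m,\ldots,k$. For $VU$, we take $(a,b)=(k-m,m)$, and the range contains $0,\ldots,k$. The second application also yields $\mathrm{DFT}_\ell(VU)$. The total is $16\,\mathsf F(\ell)+O(\mathsf M(e)+\ell)$. □

### 4.4. Complexity analysis

Let $c:=4/3$ in the binary FFT model and $c:=\mu/2$ in the models of section 2.2. All implied constants below depend only on the model, and not on $\varepsilon$.

**Theorem 7.** *Let $\deg Q<\deg P$ and $k_0\geqslant2$. Let $\ell_0$ be the least power of two with $\ell_0\geqslant k_0$. Then $\mathrm{HGCD}(P,Q,k_0,\ell_0)$ computes $H_{k_0}(P,Q)$ in time at most*
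$$(c+O(\varepsilon))\,\mathsf M(k_0)\log_2k_0+O(\mathsf M(k_0)/\varepsilon).$$
*If all Bezout factors of the output have degree one, then the term $O(\varepsilon)$ can be omitted.*

**Proof.** Put $\varphi:=\mathsf M(k_0)/(k_0\log_2k_0)$. Then $\mathsf M(n)\leqslant\varphi\,n\log_2(2n)$ for $1\leqslant n\leqslant k_0$. Every call has $k\leqslant k_0$ and $\ell<2k_0$.

*Divisions.* The own cost of a division is $O(\mathsf M(k))$, plus $O(\mathsf M(\ell))$ in the binary FFT model. Here $\ell\leqslant e/\varepsilon$ and $k<\ell+e\leqslant2e/\varepsilon$, so this cost is
$$O\!\left(\frac e\varepsilon\cdot\frac{\mathsf M(k_0)}{k_0}\right).$$
By Proposition 4, the gaps $e$ of all divisions add up to at most $k_0$. Together, the divisions therefore cost $O(\mathsf M(k_0)/\varepsilon)$.

*Number of bisections.* To each call, attach the interval $(s+k-\ell,\,s+k]$, where $s$ is the total degree of the quotients computed before the call starts. A division hands its interval to its recursive call. A bisection hands the two halves of its interval to its two recursive calls. Hence the bisections of a given length $\ell$ have disjoint intervals. Their right endpoints lie in $[1,k_0]$, so there are at most $\lceil k_0/\ell\rceil$ of them.

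*Cost of the bisections.* At most one bisection has length $\ell_0$, and its own cost is $O(\mathsf M(k_0))$. The others have $\ell<k_0$. By Proposition 5 or 6, and since $k<\ell+e<2\ell$, each of them has own cost at most
$$2c\,\varphi\,\ell\log_2\ell+O(\varphi\,e\log\ell)+O(\varphi\,\ell).\tag{2}$$
Now use $e<\varepsilon\ell$ and sum over $\ell=2^j<k_0$:
$$\sum_j\,(k_0+2^j)\,\varphi\,\bigl((2c+O(\varepsilon))\,j+O(1)\bigr)\;\leqslant\;(c+O(\varepsilon))\,\varphi\,k_0\log_2^2k_0+O(\varphi\,k_0\log k_0).$$
Since $\varphi\,k_0\log_2k_0=\mathsf M(k_0)$, this proves the bound.

If all factors have degree one, then $e=1$ in every non-trivial call. The middle term of (2) is then absorbed by the last one. □

**Corollary 8.** *For all $P,Q$ with $\deg Q<\deg P$ and all $k\geqslant2$, the matrix $H_k(P,Q)$ can be computed in time*
$$c\,\mathsf M(k)\log_2k+O\bigl(\mathsf M(k)\sqrt{\log k}\bigr).$$
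*In particular, the bounds*
$$\tfrac{19}{12}\,\mathsf M(k)\log_2k+O(\mathsf M(k))\qquad\text{and}\qquad\tfrac{2\mu+3}{4}\,\mathsf M(k)\log_2k+O(k\log k)$$
*of* [8, Theorems 17 and 15] *hold in their respective models. In the normal case, time $c\,\mathsf M(k)\log_2k+O(\mathsf M(k))$ suffices.*

**Proof.** Take $\varepsilon=1/\sqrt{\log_2k}$ in Theorem 7, or $\varepsilon=1$ in the normal case. The two bounds from [8] follow because $4/3<19/12$ and $\mu/2<(2\mu+3)/4$. □

## 5. Karatsuba-like multiplication

It remains to prove the supplementary estimate of [8, Theorem 15], for multiplication with exponent $1<\sigma\leqslant2$. As in the proof of [8, Proposition 6], we take this to mean $\mathsf M(n)\sim a\,n^\sigma$ for a constant $a$. The assumptions of [8] are that $\mu\geqslant4$ and that a product or middle product of order $n$ costs $\lesssim\mathsf M(n/2)$ for polynomials and $\lesssim\mu\,\mathsf M(n/2)$ for $2\times2$ matrices.

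The top levels of the recursion now dominate, so we return to the classical choice of branches in step 3, without $\ell$ or $\varepsilon$. The initial call is a bisection. A bisection calls a bisection with budget $\lfloor k/2\rfloor$ in step 3, and a division in step 5. A division calls a bisection. Any call may still stop at step 1. The last paragraph of the proof of Proposition 4 shows that the output is unchanged.

**Proposition 9.** *This variant computes $H_k(P,Q)$ in time $\lesssim\frac{2\mu+3}{2^\sigma-2}\,\mathsf M(k)$.*

**Proof.** Fix any $a'>a$ and measure costs in units of $a'$. A product or middle product of polynomials of order $n$ then costs at most $(n/2)^\sigma+O(n)$. We ignore linear terms, which contribute $O(k\log k)$ in total. Put $\gamma:=1/(2^\sigma-2)\geqslant\frac12$, and note that $2^{\sigma-1}\gamma=\gamma+\frac12$.

A quotient of degree $e$ can be found by computing its leading half, correcting the dividend by one middle product, and computing the other half [6]. Its cost satisfies $\mathsf D(e)\leqslant2\,\mathsf D(e/2)+(e/2)^\sigma$, so $\mathsf D(e)\leqslant\gamma e^\sigma$.

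We claim that a bisection with budget $k=2h$ and output of degree $r$ costs at most
$$\gamma\,k^{\sigma-1}\bigl((\mu+2)\,k+(\mu+1)\,r\bigr),$$
recursive calls included. Let $e\leqslant r$ be the degree of the quotient found by the division in its step 5, with $e=0$ if that call is trivial. If it is not trivial, then its budget $k'=k-m$ satisfies $k'<h+e$, by the maximality of $U$. So the next two bisections have budgets at most $h$, and the degrees of their outputs add up to $r-e$. After dividing by $h^{\sigma-1}$, the costs are bounded as follows.

- The next two bisections cost $\gamma\bigl(2(\mu+2)h+(\mu+1)(r-e)\bigr)$, by induction.
- Steps 4 and 6 of the bisection have orders $k$ and $r$, and cost $\mu h+\mu r/2$.
- Steps 4 and 6 of the division take two polynomial products or middle products of order $k'\leqslant2h$ each, as $B_1$ has only one non-constant entry. They cost $2k'\leqslant2h+2e$.
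- The quotient costs $(\gamma+\frac12)\,e$, as $e\leqslant2h$.

The sum is
$$(\gamma+\tfrac12)\bigl((\mu+2)\,k+(\mu+1)\,r\bigr)-\tfrac12r+(\tfrac52-\mu\gamma)\,e.$$
The last two terms add up to at most zero, because $\mu\gamma\geqslant2$ and $e\leqslant r$. Multiplying back by $h^{\sigma-1}$ proves the claim. The proposition follows since $r\leqslant k$. □

## Bibliography

[1] D. J. Bernstein. Fast multiplication and its applications. In *Algorithmic Number Theory*, MSRI Publications 44, pages 325–384. Cambridge University Press, 2008.

[2] D. J. Bernstein and B.-Y. Yang. Fast constant-time gcd computation and modular inversion. *IACR Trans. Cryptogr. Hardw. Embed. Syst.*, 2019(3):340–398, 2019.

[3] R. P. Brent, F. G. Gustavson, and D. Y. Y. Yun. Fast solution of Toeplitz systems of equations and computation of Padé approximants. *J. Algorithms*, 1(3):259–295, 1980.

[4] R. P. Brent and P. Zimmermann. *Modern Computer Arithmetic*. Cambridge University Press, 2010.

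[5] J. von zur Gathen and J. Gerhard. *Modern Computer Algebra*. Cambridge University Press, 3rd edition, 2013.

[6] G. Hanrot, M. Quercia, and P. Zimmermann. The middle product algorithm I. *AAECC*, 14:415–438, 2004.

[7] D. Harvey. Faster algorithms for the square root and reciprocal of power series. *Math. Comp.*, 80:387–394, 2011.

[8] J. van der Hoeven. Optimizing the half-gcd algorithm. *AAECC*, 37(4):853–877, 2026. Our references are to the preprint arXiv:2212.12389 of December 2022.

[9] D. E. Knuth. The analysis of algorithms. In *Actes du Congrès International des Mathématiciens 1970*, volume 3, pages 269–274. Gauthier-Villars, 1971.

[10] D. H. Lehmer. Euclid's algorithm for large numbers. *Amer. Math. Monthly*, 45:227–233, 1938.

[11] R. Moenck. Fast computation of GCDs. In *Proc. 5th ACM Symposium on Theory of Computing*, 1973.

[12] V. Neiger, M. Safey El Din, and K. Tran. Refined complexity bounds for rational reconstruction and XGCD through Padé approximants and Cauchy interpolants. arXiv:2609.21051, 2026.

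[13] A. Schönhage. Schnelle Berechnung von Kettenbruchentwicklungen. *Acta Informatica*, 1(2):139–144, 1971.

[14] V. Strassen. Gaussian elimination is not optimal. *Numer. Math.*, 13:354–356, 1969.
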